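\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PH}{\mathit{PH}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\title[Bruhat cells and the intersection form]{Bruhat cells force the intersection form on twisted Higgs moduli spaces to vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heinloth's theorem that the moduli space of $\PGL_n$-Higgs bundles of degree prime to $n$ has zero intersection form. The proof also covers $\SL_n$. It rests on a lower bound for the dimensions of the cells in a Bruhat decomposition of the commutator equation.
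\end{abstract}

\maketitle

This note reduces Heinloth's vanishing theorem for moduli spaces of Higgs bundles to a dimension count in the flag variety. Throughout, $C$ is a compact Riemann surface of genus $g\geq 2$, the integers $n\geq 2$ and $d$ are coprime, and cohomology has rational coefficients. Write $M^d_{\SL_n}$ for the moduli space of stable Higgs bundles of rank $n$ on $C$ with trace-free Higgs field and a fixed determinant of degree $d$. Its quotient by the finite group $\Pic^0_C[n]$ is the moduli space $M^d_{\PGL_n}$ of semistable $\PGL_n$-Higgs bundles of degree $d$.

\begin{theorem}\label{main}
For $M=M^d_{\PGL_n}$ and for $M=M^d_{\SL_n}$ the natural map $H^*_c(M)\to H^*(M)$ is zero. In other words, the intersection form on $H^*_c(M)$ vanishes.
\end{theorem}

In rank $2$ this is due to Hausel \cite{Hausel98}. For $\PGL_n$ it was conjectured by Hausel and Rodriguez-Villegas \cite{HRV} and proved by Heinloth \cite{Heinloth}. He deforms the components of the nilpotent cone into other Hitchin fibers, and to do so he proves by wall crossing that moduli spaces of stable chains are irreducible.

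We return to the approach proposed in \cite[\S4.5]{HRV}: it is enough to show that the middle cohomology of the character variety has no pure part. For $\GL_n$, and hence for $\PGL_n$, Schiffmann and Vasserot \cite{SV} have recently computed the whole pure part, using the $P=W$ theorem and BPS Lie algebras. Together with \cite[\S\S4.4--4.5]{HRV} this yields a second proof of Heinloth's theorem. However, one only needs to bound the degrees in which pure classes occur, and this can be done by hand.

Our strategy is to enlarge the character variety slightly, so that it can be cut into pieces without pure cohomology in positive degree. The degree of a nonzero pure class is then at most twice the largest codimension of a piece, so we have to show that all pieces are large. Let $G=\SL_n(\bC)$, let $B=TU$ be the group of upper triangular matrices in $G$, with $T$ diagonal and $U$ unipotent, and put
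\[
\mu\colon G^{2g}\to G,\qquad \mu(a_1,b_1,\dots,a_g,b_g)=[a_1,b_1]\cdots[a_g,b_g],
\]
where $[a,b]=aba^{-1}b^{-1}$. The group $G$ acts on $G^{2g}$ by conjugation. By a \emph{cell} we mean a variety isomorphic to $\bA^p\times\Gm^q$ for some $p,q\geq0$.

\begin{theorem}\label{cells}
The variety $\mu^{-1}(B)$ has a stratification by $T$-stable cells, each of dimension at least $2g\dim B$.
\end{theorem}

The reason for the bound is that a closed walk in the symmetric group can decrease the length in at most half of its steps.

Both the enlargement and the idea of cutting it into cells indexed by walks are due to Mellit \cite{Mellit}, who used them to prove the curious hard Lefschetz theorem. Cells of this kind go back to Deodhar \cite{Deodhar}; for character varieties of other groups see Su \cite{Su} and the references there. Strata are used to control cohomology of lowest weight by Totaro \cite{Totaro} and, for braid varieties, by Hlavinka \cite{Hlavinka}. Gamse and Weitsman \cite{GW} use flags in a related way to obtain vanishing of Chern classes. Our contribution is the observation that the dimension bound alone implies Theorem~\ref{main}, together with a short derivation of the cells that suffices for this purpose. In particular we do not need Mellit's analysis of the symplectic form, his variation of the eigenvalues, or the Springer action.

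None of the results just mentioned is used below. We use the nonabelian Hodge homeomorphism, the formal properties of weights, and textbook facts on group actions and the Bruhat decomposition.

Section~\ref{sec:form} deduces Theorem~\ref{main} from Theorem~\ref{cells}. Section~\ref{sec:cells} proves Theorem~\ref{cells}; from the first section it uses only the definition of a stratification.

\section{Pure cohomology and the intersection form}\label{sec:form}

\subsection{Stratifications, weights and the character variety}

Varieties are reduced, defined over $\bC$, and may be reducible. A \emph{stratification} is a finite partition into locally closed subvarieties $S_1,\dots,S_r$, which can be numbered so that each union $S_1\cup\dots\cup S_i$ is open. Taking preimages under a morphism, or stratifying every stratum further, gives again a stratification. Empty strata are always discarded.

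The \emph{pure part} of the cohomology of a smooth variety $V$ is $\PH^k(V):=W_kH^k(V)$, where $W_\bullet$ is Deligne's weight filtration. It is preserved by pullback along morphisms and has the following properties \cite{Deligne,PS}.
\begin{enumerate}
\item[(W1)] The image of $H^k_c(V)\to H^k(V)$ lies in $\PH^k(V)$, since $H^k_c(V)$ has weights $\leq k$.
\item[(W2)] If $S\subset V$ is smooth and closed of codimension $c$, then the Gysin sequence restricts to an exact sequence
\[
\PH^{k-2c}(S)\to \PH^k(V)\to \PH^k(V\smallsetminus S),
\]
since $W_k$ is an exact functor on mixed Hodge structures.
\item[(W3)] If $S$ is a cell, then $\PH^k(S)=0$ for $k>0$, since $H^k(S)$ is pure of weight $2k$.
\end{enumerate}

Let $\zeta=e^{2\pi i d/n}$, viewed also as a scalar matrix in $G$, and set
\[
X:=\mu^{-1}(\zeta)\ \subset\ Y:=\mu^{-1}(\zeta U),\qquad N:=\dim U=\dim G/B=\tbinom n2 .
\]
The quotient $X/G$ is the twisted character variety. By the nonabelian Hodge theorem of Hitchin, Donaldson, Corlette and Simpson, \emph{$M^d_{\SL_n}$ is homeomorphic to $X/G$}; see \cite[Theorem 4.3]{Hausel13}. This is the only property of Higgs bundles that we use.

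The next lemma is proved for $X$ in \cite[\S2.2]{HRV}, and the same argument applies to $Y$.

\begin{lemma}\label{smooth}
Let $y=(a_1,b_1,\dots,a_g,b_g)\in Y$. Then only scalar matrices commute with all $a_i$ and $b_i$, and $\mu$ is smooth at $y$.
\end{lemma}

\begin{proof}
On a subspace $E\subset\bC^n$ preserved by all $a_i,b_i$, the matrix $\mu(y)$ is a product of commutators and has $\zeta$ as its only eigenvalue. Hence $\zeta^{\dim E}=1$, so $E=0$ or $E=\bC^n$. Schur's lemma gives the first claim.

Let $\xi\in\mathfrak{sl}_n$ be orthogonal, for the trace form, to the image of $d\mu_y\cdot\mu(y)^{-1}$. Assume inductively that $\xi$ commutes with $a_j,b_j$ for $j<i$, and write $a=a_i$, $b=b_i$. The variations $a\exp(t\eta)$ and $b\exp(t\eta)$ show that $\xi$ is orthogonal to
\[
\Ad(a)\big(\eta-\Ad(b)\eta\big)\quad\text{and}\quad \Ad(ab)\big(\eta-\Ad(a^{-1})\eta\big)
\]
for all $\eta\in\mathfrak{sl}_n$. By the first condition $\xi':=a^{-1}\xi a$ commutes with $b$. By the second, $b^{-1}\xi' b=\xi'$ commutes with $a$. Thus $\xi=\xi'$ commutes with $a$ and $b$. It follows that $\xi$ is scalar, hence zero, and $d\mu_y$ is surjective.
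\end{proof}

So $X$ and $Y$ are smooth affine varieties of pure dimensions
\[
\dim X=(2g-1)\dim G,\qquad \dim Y=2g\dim G-\dim B.
\]
The group $\PGL_n$ acts freely on $X$, and the image $\overline T$ of $T$ in $\PGL_n$ acts freely on $Y$. For a free action of a reductive group on a smooth affine variety, the quotient map is a principal bundle over a smooth affine variety \cite{Luna}. This applies to $X/G$, $X/T$ and $Y/T$.

\subsection{Passing from $X/G$ to $Y/T$}

The following self-intersection argument replaces the Springer theory of \cite{Mellit}. The same mechanism appears in \cite[\S1.4]{Su}.

\begin{lemma}\label{inject}
For every $k$ there is an injection $\PH^k(X/G)\hookrightarrow \PH^{k+2N}(Y/T)$.
\end{lemma}

\begin{proof}
Let $\pi\colon X/T\to X/G$ be the projection and $\iota\colon X/T\to Y/T$ the inclusion, which has codimension $N$. By (W2) the map $\iota_*\pi^*$ sends $\PH^k$ to $\PH^{k+2N}$. We have
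\[
\iota^*\iota_*\pi^*\alpha=e\cup\pi^*\alpha,
\]
where $e$ is the Euler class of the normal bundle of $\iota$. As $\mu\colon Y\to\zeta U$ is smooth and $T$-equivariant, this bundle is $X\times^T\Lie U$.

The map $\pi$ factors through the flag bundle $X/B\to X/G$, and $X/T\to X/B$ is a homotopy equivalence because its fiber is $U$. Under this equivalence $e$ is the Euler class of $X\times^B\Lie U$, the relative cotangent bundle of $X/B\to X/G$. Integrating $e\cup\pi^*\alpha$ along the fibers $G/B$ therefore gives $(-1)^N\chi(G/B)\,\alpha=\pm n!\,\alpha$. Hence $\iota_*\pi^*$ is injective.
\end{proof}

\subsection{Bounding the pure part of $Y/T$}

We will twice use that every invertible function on $\bA^p\times\Gm^q$ is a constant times a Laurent monomial in the coordinates of $\Gm^q$. Because of this we never need formulas for $\mu$ or for the action of $T$ on a cell.

\begin{lemma}\label{Ycells}
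The variety $Y$ has a stratification by $T$-stable cells of codimension at most $(2g-1)N$.
\end{lemma}

\begin{proof}
By definition $Y$ is the fiber over $\zeta$ of the morphism $\mu^{-1}(B)\to B/U=T$. On a cell $S\cong\bA^p\times\Gm^q$ of Theorem~\ref{cells} this morphism is given by invertible functions, so it is a translate of a homomorphism $\varphi\colon\Gm^q\to T$. Hence $S\cap Y$ is empty or the product of $\bA^p$ with a coset of $\ker\varphi$. Its connected components are cells of dimension at least $\dim S-\dim T$, and they are $T$-stable because $T$ is connected. Their codimension in $Y$ is at most
\[
(2g\dim G-\dim B)-(2g\dim B-\dim T)=(2g-1)N.\qedhere
\]
\end{proof}

\begin{lemma}\label{quotient}
If $S\subset Y$ is a $T$-stable cell, then $\PH^k(S/T)=0$ for $k>0$.
\end{lemma}

\begin{proof}
Let $z\colon S\cong\bA^p\times\Gm^q\to\Gm^q$ be the projection. The coordinates of $z(ts)$ are invertible functions of $(t,s)\in\overline T\times S$. Comparing with $t=1$, we get $z(ts)=\psi(t)z(s)$ for a homomorphism $\psi\colon\overline T\to\Gm^q$. The kernel of $\psi$ acts freely on the fibers $\bA^p$ of $z$. Since $\chi(\bA^p)\neq0$, it contains no copy of $\Gm$, and so it is finite.

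Therefore $\psi^*$ is surjective on rational cohomology, and so is the restriction from $S$ to any $\overline T$-orbit. By the Leray--Hirsch theorem for the principal bundle $S\to S/T$, the pullback $H^*(S/T)\to H^*(S)$ is injective. Now apply (W3).
\end{proof}

\begin{proposition}\label{pure}
We have $\PH^k(X/G)=0$ for $k>(2g-2)(n^2-n)$.
\end{proposition}

\begin{proof}
The cells $S$ of Lemma~\ref{Ycells} give a stratification of $Y/T$ by smooth varieties $S/T$ of codimension $c\leq(2g-1)N$. For $j>2(2g-1)N$ all the groups $\PH^{j-2c}(S/T)$ vanish by Lemma~\ref{quotient}. Adding one stratum at a time and using (W2), we obtain $\PH^j(Y/T)=0$ for these $j$. By Lemma~\ref{inject}, $\PH^k(X/G)=0$ as soon as $k+2N>2(2g-1)N$, that is, for $k>(2g-2)\cdot 2N$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The complex dimension of $X/G$ is
\[
D=(2g-2)(n^2-1)>(2g-2)(n^2-n).
\]
By (W1) and Proposition~\ref{pure}, the map $H^k_c(X/G)\to H^k(X/G)$ is zero for $k\geq D$. Of two compactly supported classes of complementary degrees, one has degree at least $D$. That class maps to zero in ordinary cohomology, so the product of the two classes is zero. Thus the intersection form vanishes, and by Poincar\'e duality $H^k_c(X/G)\to H^k(X/G)$ is zero for every $k$.

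This statement is topological, so it also holds for $M^d_{\SL_n}$. Taking invariants under $\Pic^0_C[n]$ gives it for $M^d_{\PGL_n}$.\qed

\begin{remark}
The moduli space of stable bundles with fixed determinant is the unitary locus in $X/G$, and along it the tangent bundle of $X/G$ is the complexification of its real tangent bundle. Up to sign its Pontryagin classes are therefore restrictions of Chern classes of $X/G$, which are pure. So Proposition~\ref{pure} also recovers the theorem of Earl and Kirwan that the Pontryagin ring vanishes above degree $(2g-2)(n^2-n)$ \cite[Theorem 1]{EK}. They show that this ring is nonzero in that degree \cite[Theorem 2]{EK}, so the bound in Proposition~\ref{pure} is sharp.
\end{remark}

\section{Large cells in $\mu^{-1}(B)$}\label{sec:cells}

We will describe a point of $\mu^{-1}(B)$ as a closed $4g$-gon of flags together with matrices that identify its sides in pairs. Longer sides leave fewer choices for the matrices but more choices for the polygon, and the gain makes up for the loss.

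\subsection{Standard facts on pairs of flags}

Let $o\in G/B$ be the standard flag. For $w$ in the symmetric group $\mathfrak S_n$, let $\ell(w)$ be its length and $\dot w\in G$ a representative. Two flags have \emph{relative position} $\pos(F,F')=w$ if $(F,F')$ lies in the $G$-orbit $O_w$ of $(o,\dot wo)$. Then $\pos(F',F)=w^{-1}$. The Bruhat decomposition \cite[Chapter 8]{Springer} provides the following facts.
\begin{enumerate}
\item[(B1)] The orbits $O_w$ stratify $G/B\times G/B$. The stabilizer $B_w:=B\cap\dot wB\dot w^{-1}$ of $(o,\dot wo)$ is isomorphic as a variety to $T\times\bA^{N-\ell(w)}$. So it is a cell of dimension $\dim B-\ell(w)$.
\item[(B2)] There is a morphism $u_w$ from $\{F\mid\pos(o,F)=w\}$ to $U$ such that $F=u_w(F)\dot wo$.
\item[(B3)] If $\ell(vw)=\ell(v)+\ell(w)$, then forgetting the middle flag is an isomorphism $O_v\times_{G/B}O_w\to O_{vw}$.
\end{enumerate}

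\subsection{Closed polygons}

For $w_1,\dots,w_m\in\mathfrak S_n$ let
\[
P(w_1,\dots,w_m):=\{(F_0,\dots,F_m)\mid F_0=F_m=o,\ \pos(F_{j-1},F_j)=w_j\text{ for all }j\}.
\]
The stratification in the next lemma is Deodhar's \cite{Deodhar}.

\begin{lemma}\label{polygons}
The variety $P(w_1,\dots,w_m)$ has a stratification by $T$-stable cells of dimension at least $\frac12\sum_j\ell(w_j)$, on each of which all the positions $\pos(o,F_j)$ are constant.
\end{lemma}

\begin{proof}
By (B3) we may replace each $w_j$ by a reduced word for it, and so assume that all $w_j$ are simple reflections. Stratify by the positions $x_j=\pos(o,F_j)$. These are $T$-invariant, and $x_0=x_m=1$. Fix a sequence $(x_j)$ that occurs, and let $S_j$ be the variety of all $(F_0,\dots,F_j)$ with $F_0=o$ and $\pos(F_{k-1},F_k)=w_k$, $\pos(o,F_k)=x_k$ for $1\leq k\leq j$. Then $S_0$ is a point and $S_m$ is the stratum.

To pass from $S_{j-1}$ to $S_j$, write $x=x_{j-1}$ and $s=w_j=(i,i+1)$, and let $E_{k,l}$ be the matrix units. By (B2), the flags $F_j$ with $\pos(F_{j-1},F_j)=s$ are parametrized isomorphically, in families over $S_{j-1}$, by
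\[
F_j=u_x(F_{j-1})\,\dot x\,(1+zE_{i,i+1})\,\dot s\,o,\qquad z\in\bA^1 .
\]
If $\ell(xs)>\ell(x)$, then $\dot x(1+zE_{i,i+1})\dot x^{-1}\in U$, so $\pos(o,F_j)=xs$ for all $z$. If $\ell(xs)<\ell(x)$, then $z=0$ gives the position $xs$, whereas $z\neq0$ gives the position $x$, because
\[
(1+zE_{i,i+1})\dot so=(1+z^{-1}E_{i+1,i})o\quad\text{and}\quad \dot x(1+z^{-1}E_{i+1,i})\dot x^{-1}\in U.
\]
Hence
\[
S_j\cong
\begin{cases}
S_{j-1}\times\bA^1&\text{if }\ell(x_j)=\ell(x_{j-1})+1,\\
S_{j-1}\times\Gm&\text{if }\ell(x_j)=\ell(x_{j-1}),\\
S_{j-1}&\text{if }\ell(x_j)=\ell(x_{j-1})-1.
\end{cases}
\]
Since $x_0=x_m$, the last case occurs exactly as often as the first, and so at most $m/2$ times. Thus $S_m$ is a cell of dimension at least $m/2$.
\end{proof}

\subsection{Proof of Theorem \ref{cells}}

For $a,b\in G$ and flags $F_0,\dots,F_4$ consider the equations
\begin{equation}\label{glue}
a\,(F_3,F_2)=(F_0,F_1),\qquad b\,(F_1,F_2)=(F_4,F_3).
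\end{equation}
Given $a$, $b$ and $F_4$, they have the unique solution
\[
F_1=b^{-1}F_4,\quad F_2=a^{-1}b^{-1}F_4,\quad F_3=ba^{-1}b^{-1}F_4,\quad F_0=[a,b]F_4 .
\]
A tuple $y\in G^{2g}$ lies in $\mu^{-1}(B)$ if and only if $\mu(y)o=o$. So $\mu^{-1}(B)$ is $T$-equivariantly isomorphic to the variety of all
\[
(a_1,b_1,\dots,a_g,b_g;\,F_0,\dots,F_{4g})\quad\text{with}\quad F_0=F_{4g}=o
\]
such that $(a_i,b_i;F_{4i-4},\dots,F_{4i})$ solves \eqref{glue} for each $i$.

Stratify this variety by $v_i=\pos(F_{4i-4},F_{4i-3})$ and $w_i=\pos(F_{4i-3},F_{4i-2})$, for $1\leq i\leq g$. By \eqref{glue}, forgetting the matrices maps each stratum to
\[
P(v_1,w_1,v_1^{-1},w_1^{-1},\dots,v_g,w_g,v_g^{-1},w_g^{-1}).
\]
We refine the stratification by taking the preimages $\widetilde S$ of the cells $S$ of Lemma~\ref{polygons}. These preimages are $T$-stable, and $\dim S\geq\sum_i(\ell(v_i)+\ell(w_i))$.

Let $(F,F')$ be a side of the polygon, taken in either direction. On $S$ the positions $x=\pos(o,F)$ and $w=\pos(F,F')$ are constant. Hence there is a morphism $h\colon S\to G$ with $(F,F')=h\,(o,\dot wo)$, namely $h=h_0\,u_w(h_0^{-1}F')$ with $h_0=u_x(F)\dot x$. The only condition on $a_i$ is that it carry one given side $h\,(o,\dot v_io)$ to another, $h'(o,\dot v_io)$. This says that $h'^{-1}a_ih\in B_{v_i}$. The same applies to $b_i$ and $w_i$. Therefore
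\[
\widetilde S\cong S\times\prod_{i=1}^g\big(B_{v_i}\times B_{w_i}\big).
\]
By (B1) this is a cell, and
\[
\dim\widetilde S=\dim S+\sum_{i=1}^g\big(2\dim B-\ell(v_i)-\ell(w_i)\big)\geq 2g\dim B .
\]
This proves Theorem~\ref{cells}.\qed

\end{document}
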